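\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\pd{\partial} \def\gm{\gamma} \def\dl{\delta} \def\lam{\lambda}
\def\ka{\kappa} \def\bka{\bar\kappa} \def\vp{\varphi} \def\vt{\vartheta}
\def\half{\frac{1}{2}} \def\tr{\mathrm{tr}\,}
\def\cF{{\cal F}} \def\cV{{\cal V}} \def\cW{{\cal W}} \def\cP{{\cal P}}
\def\cC{{\cal C}} \def\cS{{\cal S}}
\def\sH{{\sf H}} \def\sR{{\sf R}} \def\sJ{{\sf J}}
\def\hQ{\hat Q} \def\hnb{\hat\nabla}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Complete BRST Cohomology and Its Norm Structure for 4D Quantum Gravity on $R\times S^3$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}
\begin{abstract}
We determine the BRST cohomology of the background-free quantum gravity defined by the Riegert and Weyl actions on $R\times S^3$, for all Riegert charges and ghost numbers, with unitary conformal matter allowed. Except at two charges, the relative cohomology consists of primary scalars modulo divergences of primary vectors. The additional classes at these two charges come from the identity, conserved currents and free Maxwell fields. We give a free generating set for the gravitational primary states and a generating function for the number of physical states. In the Riegert sector, a closed formula turns every classical curvature scalar into a BRST-invariant field, and these fields exhaust the physical states with a classical limit. The inner product obtained by pairing dual charges is indefinite at every even level from six on, and asymptotically half of the gravitational states have negative norm.
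\end{abstract}
\end{titlepage}

\section{Introduction}

When conformal invariance is a gauge symmetry, the spectrum of a theory is a BRST cohomology. For strings and two-dimensional gravity this cohomology is known at all levels \cite{fgz,lz,bmp}. A vanishing theorem removes the gauge ghosts, an index counts the states, and a second index decides whether their norms are positive.

A four-dimensional analogue is the theory of the conformal factor governed by the Riegert action \cite{riegert,am,amm}, combined with the Weyl action at vanishing coupling \cite{hh,h05,h09}. Its residual diffeomorphisms form the conformal algebra $so(4,2)$. Hamada \cite{h12} constructed the BRST operator on $R\times S^3$ and showed that states without ghost excitations are invariant when they are primary scalars of weight 4. He also obtained the fields for the cosmological term and the Ricci scalar, and later those for all powers of the Ricci scalar \cite{h12b}. The same description of the spectrum is used in the review \cite{h17} and in the recent paper \cite{h26}.

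Several questions were left open in \cite{h12}. The reduction of states with ghost excitations to primary scalars was suggested from one example. The bilinear building blocks of \cite{h05} were expected to generate all primary states. It was not determined which primary scalars are BRST trivial, and norms were computed for two states only.

In this paper we settle these questions at all levels. Let $b_1$ be the coefficient of the Riegert action, $\gm$ the Riegert charge, and $l=4-\gm+\gm^2/4b_1$ the level. The results are the following.
\begin{enumerate}
\item For $\gm\neq0,4b_1$, the relative cohomology lies at the ghost number of the ghost Fock vacuum and is given by (\ref{main}). This proves the reduction suggested in \cite{h12}. At the two remaining charges there are further classes, listed in (\ref{exceptional}). The cohomology including ghost zero modes is always eight copies of the relative one.
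\item The gravitational primary states form a polynomial algebra. The bilinear Riegert blocks must be supplemented by cubic ones, without which only a vanishing fraction of the cohomology is reached at high level. Also, the BRST-trivial states fill all but a fraction of order $1/l$ of the primary scalars.
\item Every curvature scalar gives a physical field of the Riegert sector by the formula (\ref{field}). The cohomology of this sector is the space of curvature scalars modulo total divergences and the field equation.
\item The Hermitian form defined by the duality $\gm\leftrightarrow4b_1-\gm$ has the signature (\ref{signature}). It is indefinite at every even $l\geq6$.
\end{enumerate}

The plan of combining a vanishing theorem with character and signature formulas is that of Frenkel, Garland and Zuckerman \cite{fgz}. The projector used below is the Dixmier map from the theory of locally nilpotent derivations \cite{freudenburg}. Counting operators modulo divergences by an alternating sum over forms is familiar in effective field theory \cite{hlmm}, as is the classical use of curvature scalars to realize the conformal group nonlinearly \cite{ghjt,st}.

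The next section collects the facts that we take from \cite{h12}. Primary states are classified in Section 3, and the cohomology is computed in Section 4. Section 5 treats physical fields, Section 6 treats norms, and we conclude in Section 7. Explicit counts and estimates are placed in the appendices.

\section{Brief Summary of the Model}

The Riegert field is $\phi=\phi_>+\phi_0+\phi_>^\dag$, where $\phi_0=(\hat q+\eta\hat p)/\sqrt{2b_1}$, $[\hat q,\hat p]=i$ and $b_1>4$. The part $\phi_>$ is a sum, with nonzero coefficients, of $a^\dag_{JM}e^{2iJ\eta}Y^*_{JM}$ for $J\geq\half$ and $b^\dag_{JM}e^{i(2J+2)\eta}Y^*_{JM}$ for $J\geq0$. Here $Y_{JM}$ is the harmonic of spin $(J,J)$ under $SU(2)\times SU(2)$. The $a$ modes have level $2J$ and norm $+1$, and the $b$ modes have level $2J+2$ and norm $-1$.

We use real orthonormal harmonics and set $z_\mu=e^{i\eta}n_\mu$, with $n\in S^3$ and $\mu=1,\dots,4$. The lowest creation modes $a^\dag_{\half M}$, $a^\dag_{1M}$ and $b^\dag_{00}$ are written as a vector $x_\mu$, a symmetric traceless tensor $A_{\mu\nu}$ and a scalar $B$. Then
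\begin{equation}
 \phi_>=\frac{1}{\sqrt{2b_1}}\Bigl(x\cdot z+A_{\mu\nu}z_\mu z_\nu+\half Bz^2+O(z^3)\Bigr).
\end{equation}
The Fock space $\cF_\gm$ consists of polynomials in the creation modes acting on $|\gm\rangle=e^{\gm\hat q/\sqrt{2b_1}}|\Omega\rangle$, where $|\Omega\rangle$ is the conformally invariant vacuum. On this space $i\hat p=(\gm-2b_1)/\sqrt{2b_1}$, and the Hamiltonian $H$ is the level plus $h_\gm=\gm-\gm^2/4b_1$.

The Weyl sector has creation modes $c^\dag$, $d^\dag$ and $e^\dag$ for each $J\geq1$. Their levels are $2J$, $2J+2$ and $2J+1$, and their norms are $+1$, $-1$ and $-1$. The first two have spins $(J\pm1,J\mp1)$, and the third has spins $(J\pm\half,J\mp\half)$.

The full space is $\cV_\gm=\cF_\gm\otimes\cW$. We speak of the \emph{Riegert sector} if $\cW=\mathbb C$ and of \emph{pure gravity} if $\cW$ is the Weyl Fock space. Either may be tensored with matter. By matter we mean a unitary positive-energy representation of the conformal algebra with a unique vacuum and finitely many states below any weight.

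\paragraph{Generators}
The conformal algebra is spanned by $H$, the rotations $R_{\mu\nu}$, the commuting lowering operators $K_\mu$ and their conjugates $P_\mu$, with $[K_\mu,P_\nu]=2\dl_{\mu\nu}H+2R_{\mu\nu}$. The last two are called $Q_M$ and $Q_M^\dag$ in \cite{h12}. The expressions given there have the form
\begin{equation}
 K_\mu=\ka\frac{\pd}{\pd x_\mu}+K'_\mu,\qquad P_\mu=\bka x_\mu+P'_\mu,\qquad
 \ka=\frac{4b_1-\gm}{\sqrt{2b_1}},\qquad \bka=\frac{\gm}{\sqrt{2b_1}},
 \label{generators}
\end{equation}
where $\ka$ and $\bka$ are the values of $\sqrt{2b_1}\mp i\hat p$. Note that $\ka\bka=2h_\gm$.

The operator $K'_\mu$ is the generator on $\cW$ plus terms of the types $a^\dag_Ja_{J+\half}$ with $J\geq\half$, $b^\dag_Jb_{J+\half}$ and $a^\dag_{J+\half}b_J$. Their coefficients are nonzero and independent of $\gm$ and $b_1$. Thus $K'$ and $P'$ preserve the number $N$ of Riegert quanta. Since $K'$ does not contain $a_\half$, we have
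\begin{equation}
 [K_\mu,x_\nu]=\ka\,\dl_{\mu\nu},\qquad [\pd/\pd x_\mu,P_\nu]=\bka\,\dl_{\mu\nu}.
 \label{heisenberg}
\end{equation}

The generator $Q_\zeta$ of a conformal Killing vector $\zeta$ of the background $\hat g$ acts as
\begin{equation}
 i[Q_\zeta,\phi]=\zeta\cdot\hnb\phi+\frac14\hnb\cdot\zeta .
 \label{law}
\end{equation}
With $\pd_\mu=\pd/\pd z_\mu$ and $k_\mu=2z_\mu\, z\cdot\pd-z^2\pd_\mu$, this reads $[K_\mu,\phi]=k_\mu\phi+z_\mu$ and $[P_\mu,\phi]=\pd_\mu\phi-z_\mu/z^2$. For the creation modes it gives
\begin{equation}
 [K_\mu,\phi_>]=k_\mu\phi_>+\frac{\ka z_\mu}{\sqrt{2b_1}},\qquad
 [P'_\mu,\phi_>]=\pd_\mu\phi_>-\frac{x_\mu}{\sqrt{2b_1}} .
 \label{creationlaw}
\end{equation}
In particular, $[P'_\mu,x_\nu]=2A_{\mu\nu}+\dl_{\mu\nu}B$.

\paragraph{BRST operator}
The operator $Q_{\rm BRST}$ of \cite{h12} is the Lie algebra differential of $so(4,2)$ with coefficients in $\cV_\gm$. Following that paper, we first restrict to states annihilated by the total Hamiltonian, the total rotation generators and the seven corresponding antighosts. This is the relative complex $\cC_\gm$.

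Let $\theta_\mu={\rm c}^\dag_\mu$ and $\beta_\mu={\rm b}_\mu^\dag$ be the ghost and antighost creation modes. They have level 1, and their Fock vacuum has energy $-4$. Hence $\cC_\gm$ is the sum of the finite-dimensional spaces $\cC^{r,s}$ of rotation-invariant states with $r$ factors $\theta$, $s$ factors $\beta$, and a factor in $\cV_\gm$ of weight $4-r-s$. On these states $Q_{\rm BRST}$ reduces to
\begin{equation}
 \hQ=d_K+d_P,\qquad d_K=\theta_\mu K_\mu,\qquad d_P=P_\mu\frac{\pd}{\pd\beta_\mu}.
\end{equation}
Separating $\hQ^2=0$ by degrees gives $d_K^2=d_P^2=\{d_K,d_P\}=0$ on $\cC_\gm$.

We denote the cohomology at ghost number $n=r-s$ by $\sH^n_\gm$, and call $l=4-h_\gm$ its level. The complex is empty unless $l\geq0$, which forces $\gm$ to be real. The Hermitian form of the Fock space pairs $\cC_\gm$ nondegenerately with $\cC_{4b_1-\gm}$, and $\hQ$ is Hermitian. Therefore $\sH^n_\gm$ is dual to $\sH^{-n}_{4b_1-\gm}$.

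\section{Primary States and Building Blocks}

Suppose that operators $D_\mu$ and $X_\mu$ on a space $\cV$ satisfy $[D_\mu,D_\nu]=[X_\mu,X_\nu]=0$ and $[D_\mu,X_\nu]=\dl_{\mu\nu}$, and that $D_\mu$ lowers a level which is bounded below. In multi-index notation, define
\begin{equation}
 \pi=\sum_\alpha\frac{(-1)^{|\alpha|}}{\alpha!}X^\alpha D^\alpha .
 \label{projector}
\end{equation}
The sum is finite on each state. The commutation relations give $D_\mu\pi=\pi X_\mu=0$, and the binomial theorem gives $\sum_\alpha X^\alpha\pi D^\alpha/\alpha!=1$. Also, $\pi D^{\alpha'}X^\alpha v=\alpha!\,\dl_{\alpha\alpha'}v$ for $v\in\ker D$. Thus every state is uniquely a polynomial in $X$ with coefficients in $\ker D$.

By (\ref{heisenberg}), this applies to $(D,X)=(K/\ka,x)$ and to $(D,X)=(\bka^{-1}\pd/\pd x,P)$. Let $\cP=\ker K$ be the space of primary states. We obtain
\begin{align}
 \cV_\gm&=\mathbb C[x]\otimes\cP &&(\gm\neq4b_1), \label{cofree}\\
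 \cV_\gm&=\mathbb C[P]\otimes\ker(\pd/\pd x) &&(\gm\neq0). \label{free}
\end{align}
From now on $\pi$ refers to the first case. It identifies $\cP$, with its levels and spins, with the space of states containing no $x$.

Consider now the Riegert sector or pure gravity, with $\gm\neq4b_1$. The states form a polynomial algebra on which $K_\mu$ acts as a derivation. By the Leibniz rule, $\pi$ is an algebra homomorphism. Hence \emph{$\cP$ is the polynomial algebra freely generated by the operators $\pi(y)$, where $y$ runs over all creation modes other than $x$.}

Any primaries of definite levels whose linear terms form a basis of these modes are also free generators. Indeed, each differs from $\pi$ of its linear term by a polynomial in generators of lower level.

The bilinear Riegert blocks $S^\dag_{LM}$ and $\cS^\dag_{L-1\,M}$ of \cite{h05,h12} exist for integers $L\geq1$. Their linear terms are nonzero multiples of $\ka a^\dag_{LM}$ and $\ka b^\dag_{L-1\,M}$. Up to normalization, the lowest ones are
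\begin{equation}
 \cS=2\ka B+x^2,\qquad S_{\mu\nu}=\ka A_{\mu\nu}-x_\mu x_\nu+\frac14\dl_{\mu\nu}x^2 .
 \label{blocks}
\end{equation}
These blocks supply exactly the generators of even level, so they do not generate $\cP$.

The missing generators can be written explicitly. For a primary state $\Phi$, the series (\ref{projector}) stops after two terms:
\begin{equation}
 \pi(P_\mu\Phi)=P_\mu\Phi-\frac{2}{\ka}\,x_\nu\left(\dl_{\nu\mu}H+R_{\nu\mu}\right)\Phi .
 \label{cubic}
\end{equation}
Take $\Phi=S^\dag_L|\gm\rangle$ or $\cS^\dag_{L-1}|\gm\rangle$ and project onto the highest spin. The result is at most cubic, and its linear term is a nonzero multiple of $a^\dag_{L+\half}$ or $b^\dag_{L-\half}$. These two families and the two bilinear families therefore freely generate all Riegert primaries.\footnote{The alternation of quadratic and cubic generators parallels that of the protomorphs in the classical theory of seminvariants \cite{elliott}.}

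Although there are blocks of odd level, scalars in pure gravity occur only at even levels. The reason is that the center of either $SU(2)$ acts on each gravitational mode as $(-1)^{\rm level}$.

\section{Physical States}

Let $\cP^s\subset\cC^{0,s}$ be the space of states $\beta_{\mu_1}\cdots\beta_{\mu_s}v_{\mu_1\cdots\mu_s}$ with $v$ primary. Its dimension $p_s$ is the number of primary $s$-forms at level $l-s$, with the two chiralities counted separately for $s=2$.

Assume $\gm\neq4b_1$. In the decomposition (\ref{cofree}), $d_K$ is $\ka$ times the exterior derivative on polynomials in $x$, with $\theta_\mu=dx_\mu$. The homotopy of the Poincar\'e lemma commutes with rotations and preserves the total level. Hence the cohomology of $d_K$ on $\cC_\gm$ lies at $r=0$ and equals $\bigoplus_s\cP^s$. The double complex is finite, so the inclusion of the subcomplex
\begin{equation}
 0\to\cP^4\xrightarrow{d_P}\cP^3\xrightarrow{d_P}\cP^2\xrightarrow{d_P}\cP^1\xrightarrow{d_P}\cP^0\to0
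 \label{small}
\end{equation}
in $\cC_\gm$ is an isomorphism on cohomology. Since $\cP^s$ has ghost number $-s$, we get $\sH^n_\gm=0$ for $n>0$.

Assume instead $\gm\neq0$. In the decomposition (\ref{free}), $d_P$ is the Koszul differential of $\mathbb C[P]$. Its anticommutator with $\beta_\mu\pd/\pd P_\mu$ counts the factors $P$ and $\beta$, so its cohomology lies at $s=0$. The same argument now gives $\sH^n_\gm=0$ for $n<0$.

Combining the two statements, we find for $\gm\neq0,4b_1$, that is for $l\neq4$,
\begin{equation}
 \sH^n_\gm=0\quad(n\neq0),\qquad
 \sH^0_\gm=\frac{\{\mbox{primary scalars of weight 4}\}}{\{P_\mu v_\mu:\ v_\mu\mbox{ a primary vector of weight 3}\}} .
 \label{main}
\end{equation}
The second equation also holds at $\gm=0$.

\paragraph{Number of states}
Let $Z(q,g)$ be the trace of $q^{\rm level}g$ over states without $x$, where $g\in SU(2)\times SU(2)$. Each gravitational multiplet of level $m\geq2$ contributes to it the factor $1/\det(1-q^mg)$, evaluated in its own representation. The Euler characteristic of (\ref{small}) gives, for $l\neq4$,
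\begin{equation}
 d_l\equiv\dim\sH^0_\gm=\sum_{s=0}^4(-1)^sp_s=[q^l]\int dg\,{\det}_4(1-qg)\,Z(q,g).
 \label{count}
\end{equation}
Here $[q^l]$ extracts a coefficient, $dg$ is the normalized Haar measure, and $\det_4$ is taken in the vector representation. The result does not depend on $b_1$.

The lowest cases are evaluated in Appendix A. In Appendix C we prove that, as $l\to\infty$ through even integers,
\begin{equation}
 \log d_l\sim\frac{4\pi}{3}\Bigl(\frac{\nu}{15}\Bigr)^{1/4}l^{3/4},\qquad
 \frac{d_l}{p_0}\sim\frac{\nu\pi^4}{15\,l},
 \label{growth}
\end{equation}
where $\nu=2$ for the Riegert sector and $\nu=8$ for pure gravity. We also show there that polynomials in the bilinear Riegert blocks, even when multiplied by arbitrary Weyl states, span at most $d_l^{\,(1-1/\nu)^{1/4}+o(1)}$ dimensions.

\paragraph{Exceptional charges}
At $\gm=0$ we have $l=4$ and $\bka=0$, and we compute (\ref{small}) directly. We use the unitarity bounds \cite{mack}. A matter primary of spin $(j,j')$ other than the vacuum has weight at least $j+j'+1$ if $jj'=0$, and at least $j+j'+2$ otherwise. The primary two-forms $F_{\mu\nu}$ of weight 2 and the primary vectors $J_\mu$ of weight 3 saturate these bounds and are divergence free. Let $n_F$ and $n_J$ be their numbers, so that a Maxwell field contributes 2 to $n_F$.

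We list the $s$-forms of level $4-s$ without $x$. The gravitational modes at level 2 have spins $(0,0)$, $(1,1)$, $(2,0)$ and $(0,2)$, and the only gravitational vector at level 3 is $b^\dag_\half$. The bounds then leave the vacuum for $s=4$, nothing for $s=3$, and the $F_{\mu\nu}$ for $s=2$. For $s=1$ they leave the $J_\mu$, the mode $b^\dag_\half$, and the descendants $P_\mu O$ of matter scalars $O$ of weight 2.

The differential $d_P$ vanishes on the vacuum, on $F$ and on $J$. By (\ref{cubic}), the remaining primary vectors are
\begin{equation}
 v_\mu=\Bigl(P_\mu-\frac4\ka x_\mu\Bigr)(\alpha\cS+O)|\Omega\rangle,\qquad\alpha\in\mathbb C .
 \label{vector}
\end{equation}
Here $P_\mu$ preserves $N$. The $N=3$ part of $P_\mu v_\mu$ is $-(4\alpha/\ka)(6Bx^2+4A_{\mu\nu}x_\mu x_\nu)$. If $\alpha=0$, the $N=1$ part contains $-16BO/\ka$. Hence $d_P$ is injective on (\ref{vector}), and we obtain
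\begin{equation}
 \dim\sH^{-4}_0=1,\quad \sH_0^{-3}=0,\quad \dim\sH_0^{-2}=n_F,\quad\dim\sH_0^{-1}=n_J,\quad \sH^{n>0}_0=0 .
 \label{exceptional}
\end{equation}
Consequently $d_4$ is the right-hand side of (\ref{count}) plus $n_J-n_F-1$. The case $\gm=4b_1$ follows by duality, with $n\to-n$. Thus primary tensors do contribute to the cohomology, but only in this way.

In the Riegert sector, $\cP^0$ is spanned by $\cS^2$ and $\tr S^2$. The nonzero divergence of (\ref{vector}) has no $N=4$ part, so it is proportional to $\tr S^2-\frac34\cS^2$. This combination of the two level-4 Riegert states of \cite{h12} is therefore BRST trivial, and $\cS^2$ spans $\sH^0_0$.

\paragraph{Ghost zero modes}
We finally remove the restriction to $\cC_\gm$. Let $\mathfrak k$ be the subalgebra spanned by $H$ and the rotations. It is reductive and acts semisimply on $\cV_\gm$. The Hochschild--Serre spectral sequence \cite{hs} therefore converges to the full cohomology from
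\begin{equation}
 E_2^{n+4,\,m}=\sH^n_\gm\otimes H^m(\mathfrak k),\qquad H^*(\mathfrak k)=\Lambda(\omega_1,\omega_3,\omega_3'),
\end{equation}
where the subscripts on $\omega$ are degrees. It is natural in the coefficients and compatible with products. For $l\neq4$ it has a single column and degenerates.

For $\gm=0$, first take the Riegert sector. All generators act on $\cF_0$ as derivations, so the sequence is multiplicative. Only columns 0 and 4 occur. It is thus enough to show that $\omega_3$ and $\omega_3'$ have zero image in $\sH^0_0$.

These two classes survive to $E_4$ already for the trivial submodule $\mathbb C|\Omega\rangle$, because $H^2(\mathfrak k)=0$ and the relative cochains of that module have even degree. Their images are therefore represented by states made of ghosts alone. Now consider the component of a state which has no ghost excitations and has $N=4$. It vanishes for states made of ghosts alone. It vanishes for exact states, since $P_\mu$ preserves $N$ and level 3 has $N\leq3$. It does not vanish for the generator $\cS^2$ of $\sH^0_0$. Hence both images are zero.

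For general $\cW$, the sequence for $\cV_0$ is a module over that for $\cF_0$. Its $E_2$ term is generated from the bottom row by the surviving classes $\omega$, so it also degenerates. Poincar\'e duality gives the same total dimension, and hence degeneration, at $\gm=4b_1$. For every charge we thus have an isomorphism of graded spaces
\begin{equation}
 H^*(Q_{\rm BRST})\cong\sH^*_\gm\otimes\Lambda(\omega_1,\omega_3,\omega_3').
\end{equation}

\section{Physical Fields and State-Operator Correspondence}

In this section we work in the Riegert sector, with $\gm\neq4b_1$. Let $I[g]$ be a scalar polynomial in the curvature and its covariant derivatives, contracted with the metric and possibly the volume form. Suppose that it contains $l$ derivatives. For $g=e^{2\vp}\hat g$ write $\sqrt{-g}\,I=\sqrt{-\hat g}\,G_I[\vp]$. Then $G_I$ is $e^{(4-l)\vp}$ times a polynomial in derivatives of $\vp$. We define
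\begin{equation}
 O_I=\ :\!G_I[\rho\phi]\!:\ ,\qquad \rho=\frac{1}{1-\gm/4b_1},\qquad h_\gm=4-l .
 \label{field}
\end{equation}
The oscillators are normal ordered and the zero modes are symmetrically ordered. Since $\rho h_\gm=\gm$, this field depends on $\hat q$ only through $e^{\gm\hat q/\sqrt{2b_1}}$.

The generators are at most quadratic in the modes. By Wick's theorem, $[Q_\zeta,O_I]$ is thus a sum of single and double contractions. The single contractions vary $\phi$ according to (\ref{law}). Terms with one creation and one annihilation mode have no double contraction, and the double contraction of $\hat p^2$ cancels in the commutator. Only the term $-i\hat p\,a_{\half}$ in $K_\mu$ and its conjugate in $P_\mu$ remain.

In the symmetric ordering, the contraction of $\hat p$ with $\hat q$ is $-i/2$. The extra term in $[K_\mu,O_I]$ is therefore
\begin{equation}
 -\half:\!\frac{\pd^2G_I}{\pd\hat q\,\pd x_\mu}\!:\ =-\frac{\gm}{2\sqrt{2b_1}}:\!\frac{\pd G_I}{\pd x_\mu}\!:\ .
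\end{equation}
Since $\pd\phi/\pd x_\mu=z_\mu/\sqrt{2b_1}$, this is the variation of $\phi$ by $-(\gm/4b_1)z_\mu$. It changes the inhomogeneous term in $[K_\mu,\phi]$ from $z_\mu$ to $z_\mu/\rho$. The conjugate statement holds for $P_\mu$.

Inside the ordered product, $\rho\phi$ thus obeys exactly the classical law (\ref{law}), under which $G_I$ is a density. It follows that
\begin{equation}
 i[Q_\zeta,O_I]=\hnb\cdot(\zeta O_I)
\end{equation}
for all 15 generators, so \emph{$O_I$ is a primary scalar field of weight 4 for every $I$.} As shown in \cite{h12}, the product of such a field with the four components of the ghost field is BRST invariant. The choices $I=1$, $R$ and $R^m$ reproduce the fields of \cite{h12,h12b} up to normalization.

Next we apply $O_I$ to $|\Omega\rangle$. The annihilation modes drop out. The symmetric ordering replaces $\hat p$ by the mean of its values on $|\Omega\rangle$ and $|\gm\rangle$, which is $i\sqrt{2b_1}/\rho$. Hence $O_I|\Omega\rangle=G_I[i\eta+\rho\phi_>]\,|\gm\rangle$. Since $e^{2i\eta}\hat g$ is the flat metric $dz^2$, the corresponding state is
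\begin{equation}
 |I\rangle=\lim_{\eta\to i\infty}e^{-4i\eta}O_I|\Omega\rangle=I[e^{2\vp}dz^2]\Big|_{z=0}\,|\gm\rangle,\qquad\vp=\rho\phi_>(z).
 \label{state}
\end{equation}

We now determine the kernel and image of this map. In $\phi_>$, the $a^\dag$ modes multiply the nonconstant harmonic polynomials in $z$, and the $b^\dag$ modes multiply $z^2$ times the harmonic polynomials. Thus $\vp$ is the general power series solution of $(\pd^2)^2\vp=0$ with $\vp(0)=0$. This is the field equation ${\cal E}=0$ of the Riegert action, where ${\cal E}$ is the Euler density minus $\frac23\nabla^2R$. So $|I\rangle=0$ precisely when $I$ vanishes on conformally flat metrics with ${\cal E}=0$.

By (\ref{creationlaw}), $[K_\mu,\vp]=k_\mu\vp+2z_\mu$. This is the Lie derivative of $e^{2\vp}dz^2$ along a vector field that vanishes to second order at the origin. Every covariant tensor evaluated at $z=0$ is therefore primary. Among these tensors are the symmetrized covariant derivatives of the Schouten tensor. Their linear terms are $-\pd_{\mu_1}\cdots\pd_{\mu_m}\vp(0)$ with $m\geq2$, which span all modes other than $x$. By Section 3, they generate $\cP$. The first fundamental theorem for $SO(4)$ \cite{weyl} then shows that every primary scalar comes from a curvature scalar $I$, and every primary vector from a curvature vector $I^\mu$.

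Finally, $\bka x_\mu=h_\gm\,\pd_\mu\vp(0)$. Together with (\ref{creationlaw}), this shows that $P_\mu$ acts on $f|\gm\rangle$, for a polynomial $f$ in the derivatives of $\vp$, as $\pd_\mu$ acts on $e^{h_\gm\vp}f$. For a vector $I^\mu$ with $l-1$ derivatives, $\sqrt g\,I^\mu$ has this form. Hence $P_\mu|I^\mu\rangle=|\nabla_\mu I^\mu\rangle$, and (\ref{main}) becomes
\begin{equation}
 \sH^0_\gm\cong\frac{\{\mbox{curvature scalars with $l$ derivatives}\}}{\{\nabla_\mu I^\mu\}},
 \label{classical}
\end{equation}
where all scalars are restricted to conformally flat metrics with ${\cal E}=0$. This holds exactly at finite $b_1$. It explains the trivial state at level 4, which is the Euler density and equals $\frac23\nabla^2R$ on shell.

\section{Norm Structures}

The Fock form pairs the charge $\gm$ with $4b_1-\gm$. To speak of the sign of a norm, we must identify these two spaces. For $l\neq4$, set
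\begin{equation}
 \sR\,f|\gm\rangle=\lam^Nf|4b_1-\gm\rangle,\qquad\lam=\frac{\ka}{\bka}=\frac{4b_1-\gm}{\gm},
\end{equation}
and let $\sR$ act trivially on $\cW$ and on the ghosts. The duality exchanges $\ka$ and $\bka$, so (\ref{generators}) shows that $\sR$ commutes with all generators.

This is the only identification of the Riegert Fock spaces that commutes with $P_\mu$, maps vacuum to vacuum, and respects products of creation modes. Indeed, applying $P_\mu$ to the vacuum shows that such a map sends $x$ to $\lam x$. It then commutes with $P'_\mu$, which generates all modes from $x$ by (\ref{creationlaw}). Moreover, $\lam\rho$ is the value of $\rho$ at the dual charge. Thus $\sR$ sends $|I\rangle$ to the dual state built from the same classical scalar.

We therefore define $(u,v)=\langle\sR u|v\rangle$. This is the Fock form in which the $a$ modes have norm $\lam$ and the $b$ modes have norm $-\lam$. It is Hermitian and nondegenerate, and $\hQ$ is Hermitian with respect to it. The cosmological state has positive norm. For the Ricci scalar, $h_\gm=2$ gives $(\cS,\cS)=8\lam^2(1-h_\gm)<0$.\footnote{In \cite{h12} this sign is absorbed in the factor $-b_1/4$ which defines the adjoint field. One can of course declare any basis of a finite-dimensional space orthonormal. Our statements concern the form induced by $\sR$, and its indefiniteness is not affected by an overall real factor at each level.}

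The image of $\hQ$ is a null subspace whose orthogonal complement is $\ker\hQ$. The form on the cohomology is thus nondegenerate. If it has $n_+$ positive and $n_-$ negative directions, then $n_+-n_-$ equals the corresponding difference for $\cC_\gm$. The latter is the trace of the involution $\sJ$ that multiplies each mode by the sign of its norm and acts trivially on matter.

The conjugates of $\theta_\mu$ and $\beta_\mu$ are $\pd/\pd\beta_\mu$ and $\pd/\pd\theta_\mu$. The combinations $\theta\pm\beta$ thus have opposite signs and contribute $\det_4(1+qg)\det_4(1-qg)$ to the trace. For $l>4$ we have $\lam<0$, so $x$ contributes $1/\det_4(1+qg)$. We obtain
\begin{equation}
 n_+-n_-=[q^l]\int dg\,{\det}_4(1-qg)\,Z_\sJ(q,g)\qquad(l>4).
 \label{signature}
\end{equation}
Here $Z_\sJ$ is $Z$ with a factor $-1$ inserted for each $a^\dag$, $d^\dag$ and $e^\dag$ mode.

The counts in Appendix A give the following values.
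\begin{center}
\begin{tabular}{c|ccccc|cccc}
 &\multicolumn{5}{c|}{Riegert sector}&\multicolumn{4}{c}{pure gravity}\\
 $l$&0&2&4&6&8&0&2&4&6\\ \hline
 $p_0$&1&1&2&6&16&1&1&4&18\\
 $d_l$&1&1&1&3&6&1&1&3&9\\
 $n_+$&1&0&--&2&4&1&0&--&8\\
 $n_-$&0&1&--&1&2&0&1&--&1
\end{tabular}
\end{center}
Both signs occur at $l=6$. For $l=2m+6$ with $m\geq1$, we show in Appendix B that $\cS^{m+3}|\gm\rangle$ has positive norm and $\cS^m\,\tr S^3|\gm\rangle$ has negative norm. These states persist when other sectors are added. Therefore \emph{the form on the physical states is indefinite at every even level $l\geq6$, for every $b_1$ and every choice of matter.} For the Riegert sector and for pure gravity, Appendix C gives the stronger statement
\begin{equation}
 \frac{n_\pm}{d_l}=\half+O\bigl(e^{-c\,l^{3/4}}\bigr)
 \label{half}
\end{equation}
for even $l$, with a constant $c>0$.

The form also exhibits an explicit class that requires a cubic block. Consider two Weyl quanta of the same chirality. At level 4 their spins are $(4,0)$, $(2,0)$ and $(0,0)$, and the scalar $w$ has positive norm. At level 5 there are two vectors, $c_1^\dag c^\dag_{3/2}$ of positive norm and $c_1^\dag e_1^\dag$ of negative norm. By rotation covariance, $K_\nu$ maps either vector into a multiple of $\dl_{\mu\nu}w$. The combination $U_\mu$ orthogonal to $P_\mu w$ is thus primary. Each $P_\mu w$ has norm $8(w,w)>0$, so $U_\mu$ has negative norm.

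At $l=8$, the Riegert block $T_\mu=\pi(P_\mu\cS|\gm\rangle)$ has positive norm by Appendix B. Hence $T_\mu\otimes U_\mu$ is a physical state of negative norm. Its Riegert level is 3, so it is orthogonal to every state whose Riegert factor is made of bilinear blocks. Its class is not a combination of such states.

\section{Conclusion and Discussion}

We have computed the cohomology of the BRST operator of \cite{h12} at all charges and ghost numbers. The computation rests on the two commutators (\ref{heisenberg}). The first solves the primary condition and removes positive ghost numbers, and the second removes negative ghost numbers. Each degenerates at one charge. The extra classes at these charges resemble the discrete states of two-dimensional gravity \cite{lz,bmp}, but there are only finitely many.

The picture of physical states as primary scalars is thereby established, with three modifications. Divergences must be divided out, cubic blocks must be included, and the classes (\ref{exceptional}) must be added. In the Riegert sector, all quantum corrections to the physical fields reduce to the rescaling $\phi\to\rho\phi$.

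Although no negative-metric mode is BRST invariant by itself, the constraints do not make the induced form definite. This does not conflict with \cite{amm}, where infinitely many constraints are imposed and only powers of the Ricci scalar survive. It also does not decide the positivity of correlation functions with a cosmological term or at nonzero Weyl coupling, which we have not studied. It does show that such positivity cannot be deduced from a no-ghost theorem for this form.

\appendix

\section{States at Lower Levels}

We denote the multiplets of $a^\dag,\dots,e^\dag$ at level $m$ by $A_m,\dots,E_m$. Thus $A_m$ has spin $(\frac m2,\frac m2)$ and $B_m$ has spin $(\frac m2-1,\frac m2-1)$. The Clebsch--Gordan rule gives the following Riegert states without $x$. A number in parentheses is a multiplicity.
\begin{center}
\begin{tabular}{l|p{8cm}|c|c}
 level, type& monomials& number&$\tr\sJ$\\ \hline
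 2, scalar&$B_2$&1&1\\
 3, vector&$B_3$&1&1\\
 4, scalar&$B_2^2$, $A_2^2$&2&2\\
 5, vector&$A_2A_3$, $A_2B_3$, $B_2B_3$&3&1\\
 6, scalar&$B_2^3$, $B_2A_2^2$, $A_2^3$, $A_2B_4$, $A_3^2$, $B_3^2$&6&2\\
 6, two-form&$A_2B_4\,(2)$&2&$-2$\\
 7, vector&$A_2B_5$, $A_3A_4$, $A_3B_4$, $B_3B_4$, $B_2^2B_3$, $B_2A_2A_3$, $B_2A_2B_3$, $A_2^2B_3\,(2)$, $A_2^2A_3\,(2)$&11&1\\
 8, scalar&$A_3B_5$, $A_4^2$, $B_4^2$, $A_2^2A_4$, $A_2^2B_4$, $B_2A_2B_4$, $B_2A_3^2$, $B_2B_3^2$, $A_2A_3^2$, $A_2A_3B_3$, $A_2B_3^2$, $B_2^4$, $B_2^2A_2^2$, $B_2A_2^3$, $A_2^4\,(2)$&16&4
\end{tabular}
\end{center}
The last column refers to $\lam<0$. There are no two-forms below level 6, and three-forms and four-forms are equivalent to vectors and scalars. Hence
\begin{align}
 d_6&=6-3+0-1+1=3, & n_+-n_-&=2-1+0-1+1=1,\nonumber\\
 d_8&=16-11+2-3+2=6, & n_+-n_-&=4-1-2-1+2=2 .
\end{align}

In pure gravity, each chirality adds the scalar $C_2^2$ at level 4 and the vectors $A_2E_3$, $C_2C_3$ and $C_2E_3$ at level 5. At level 6 it adds the scalars $A_2^2C_2$, $B_2C_2^2$, $C_2^3$, $C_2D_4$, $C_3^2$ and $E_3^2$. No other form relevant to $l\leq6$ is added. Thus each chirality raises $d_4$ by 1 and $d_6$ by $6-3=3$, and it raises $n_+-n_-$ at level 6 by $4-1=3$.

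\section{Explicit Norms}

Let $l>4$ and $k=-2h_\gm=2l-8$. Since $\sR$ is an isometry between the dual charges, we may take $\gm<0$. We write $\|v\|^2=(v,v)$, which may be negative. The modes $\xi=x/\sqrt{|\lam|}$, $u=\ka B/|\lam|$ and $Y=\ka A/|\lam|$ have norms $-1$, $k$ and $-k$. After division by $|\lam|$, the blocks (\ref{blocks}) become
\begin{equation}
 \cS=2u+\xi^2,\qquad S=Y-X,\qquad X_{\mu\nu}=\xi_\mu\xi_\nu-\frac14\dl_{\mu\nu}\xi^2 .
\end{equation}
All powers of $\cS$ have positive norm, because they contain only $u$ and even numbers of $\xi$.

For a harmonic polynomial $h_n(\xi)$ of degree $n$, the Laplacian of $\xi^{2j}h_n$ is $4j(j+n+1)\xi^{2j-2}h_n$. Therefore
\begin{equation}
 \|\xi^{2j}h_n\|^2=4^j\,j!\,\frac{(j+n+1)!}{(n+1)!}\,\|h_n\|^2 .
 \label{radial}
\end{equation}
Using $X^2=\half\xi^2X+\frac3{16}\xi^4$, we expand $\tr S^3$ into mutually orthogonal terms:
\begin{equation}
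 \tr S^3=\tr Y^3-3\,\tr Y^2X+\frac32\xi^2\,\tr YX-\frac38\xi^6 .
\end{equation}
Let $e_a$ be an orthonormal basis of the nine symmetric traceless matrices. The completeness relation gives $\sum(\tr e_ae_be_c)^2=\half(\frac{81}4+\frac94)-\frac94=9$. Hence $\|\tr Y^3\|^2=-54k^3$, $\|\tr Y^2X\|^2=36k^2$ and $\|\tr YX\|^2=-18k$. With $y_j=(j+2)(j+3)$, Eq.~(\ref{radial}) gives
\begin{align}
 \|\xi^{2j}\,\tr S^3\|^2&=9\cdot4^j\,j!\,(j+1)!\,f_j,\nonumber\\
 f_j&=-6k^3+6k^2y_j-3ky_j(y_j-2)+y_j^2(y_j-2).
\end{align}
At $l=2m+6$ we have $k=4m+4$. Expanding $\cS^m$ in powers of $u$, we find
\begin{equation}
 \|\cS^m\,\tr S^3\|^2=9\,(4k)^m\,m!\sum_{j=0}^m\frac{m!\,(j+1)}{(m-j)!\,k^j}\,f_j .
 \label{sum}
\end{equation}
The sum is $-1200+24$ for $m=1$ and $-5904-960+48$ for $m=2$.

For $m\geq3$ we have $k\geq16$, so $f_0=-6k^3+36k^2-72k+144\leq-16368$. Also,
\begin{equation}
 f_j-y_j^3=-3k\left[(y_j-k-1)^2+k^2-2k-1\right]-2y_j^2<0 .
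\end{equation}
Since $m/k<1/4$, the $j$th term of the sum is less than $\tau_j=(j+1)y_j^3/4^j$. The numbers $\tau_1,\dots,\tau_5$ are at most $864$, $1500$, $1688$, $1448$ and $1029$, and $\tau_{j+1}/\tau_j<2/3$ for $j\geq5$. Thus $\sum_{j\geq1}\tau_j<9000$. The norm (\ref{sum}) is therefore negative for all $m\geq1$.

These formulas also check (\ref{signature}) independently. At $l=6$, the Gram matrix of $\cS^3$, $\cS\,\tr S^2$ and $\tr S^3$ is
\begin{equation}
 48\begin{pmatrix}2048&288&-72\\288&96&18\\-72&18&9\end{pmatrix}.
\end{equation}
Its determinant is $-(48\cdot96)^3$ and its diagonal is positive, so $(n_+,n_-)=(2,1)$.

Lastly, take $l=8$ and $k=8$. The state $\cS|\gm\rangle$ has weight $-2$ and norm $40$, and (\ref{cubic}) gives $T_\mu=P_\mu\cS+\sqrt2\,\xi_\mu\cS$. For fixed $\mu$ we have $\|P_\mu\cS\|^2=-4\cdot40$ and $\|\xi_\mu\cS\|^2=-(32+12)$. The primary $T_\mu$ is orthogonal to $P_\mu\cS$, so $\|T_\mu\|^2=-88+160=72$.

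\section{Behavior at Large Levels}

We consider the Riegert sector ($\nu=2$) or pure gravity ($\nu=8$). At each large level $n$ there are $\nu$ multiplets, with both spins equal to $n/2+O(1)$. A mode with magnetic numbers $m,m'$ is assigned the vector $w=(n,2m,2m')$. These vectors lie in the lattice $\Gamma$ of integer triples of equal parity.

Put $q=e^{-t+i\vt_0}$, and let $\vt_1,\vt_2$ be the torus angles of $g$. Then
\begin{equation}
 Z(t,\vt)=\prod_{\rm modes}\left(1-e^{-tn+iw\cdot\vt}\right)^{-1}.
\end{equation}
The Cauchy and Weyl integration formulas turn (\ref{count}) into
\begin{equation}
 d_l=4e^{tl}\int\frac{d^3\vt}{(2\pi)^3}\,e^{-il\vt_0}\sin^2\vt_1\sin^2\vt_2\ {\det}_4(1-qg)\,Z(t,\vt).
 \label{integral}
\end{equation}
The same integral without the determinant gives $p_0$. For even $l$ the integrand has the periods $2\pi\Gamma^*$, so we restrict to a cell centered at $\vt=0$.

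Comparing sums with integrals as $t\to0$ gives $\log Z(t,0)\sim2\nu\zeta(4)t^{-3}$ and $-\pd_t\log Z(t,0)\sim6\nu\zeta(4)t^{-4}$. We choose $t$ so that the latter quantity equals $l$. Then $t^4\sim\nu\pi^4/15l$, and
\begin{equation}
 \log\frac{Z(t,\vt)}{Z(t,0)}=il\vt_0-\half\sum_{i=0}^2\Sigma_i\vt_i^2+O(t^{-6}|\vt|^3).
 \label{gauss}
\end{equation}
The mixed terms vanish by the symmetries $m\to-m$ and $m'\to-m'$. By the same comparison, each $t^5\Sigma_i$ has a positive limit.

We also need a bound on the whole cell. In the expansion of the logarithms all terms have the same sign, and keeping the first term of each gives
\begin{equation}
 \log\frac{|Z(t,\vt)|}{Z(t,0)}\leq-\sum_{\rm modes}e^{-tn}(1-\cos w\cdot\vt).
 \label{bound}
\end{equation}
The vectors $w_1=(1,1,1)$, $w_2=(1,1,-1)$ and $w_3=(1,-1,1)$ form a basis of $\Gamma$. Let $M=\lfloor1/t\rfloor$. Every $\sum n_iw_i$ with $1\leq n_i\leq M$ belongs to an $a$ mode with $tn\leq3$. With $\psi_i=w_i\cdot\vt\in[-\pi,\pi]$, these modes alone contribute to the sum in (\ref{bound}) at least
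\begin{equation}
 e^{-3}M^3\left(1-\prod_{i=1}^3\left|\frac{\sin(M\psi_i/2)}{M\sin(\psi_i/2)}\right|\right)\geq c\,\min\left(t^{-3},\,t^{-5}|\vt|^2\right).
\end{equation}
Here and below $c$ denotes a positive constant.

The region $|\vt|>t$ is thus exponentially small. In the remaining region we rescale $\vt$ by $t^{5/2}$. The quantity $t^{-4}\det_4(1-qg)$ is bounded there and tends to 1 pointwise. Dominated convergence and (\ref{gauss}) give
\begin{equation}
 p_0\sim c\,t^{35/2}e^{tl}Z(t,0),\qquad d_l\sim t^4p_0 .
 \label{saddle}
\end{equation}
Since $tl+\log Z(t,0)\sim\frac43tl$, this proves (\ref{growth}).

For $Z_\sJ$, the cosine in (\ref{bound}) is multiplied by the sign of the mode. Each $b$ mode shares its vector $w$ with an $a$ mode of the opposite sign, and such a pair contributes $2e^{-tn}$ for every $\vt$. Hence $|Z_\sJ|\leq e^{-ct^{-3}}Z(t,0)$ uniformly. Inserting this in the integral for (\ref{signature}) and comparing with (\ref{saddle}) proves (\ref{half}).

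Finally, the bilinear Riegert blocks occur only at even levels, which lowers the average number of multiplets per level from $\nu$ to $\nu-1$. The partition function $Z'(t)$ of the algebra generated by them and the Weyl modes, if present, thus satisfies $\log Z'\sim2(\nu-1)\zeta(4)t^{-3}$. The dimension of this algebra at level $l$ is at most $\min_te^{tl}Z'(t)=d_l^{\,(1-1/\nu)^{1/4}+o(1)}$, as stated in Section 4.

\end{document}
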